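# Magnitude homology as a quotient complex: a short proof of Asao's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asao showed that the magnitude homology of a digraph carries a differential whose homology is homotopy invariant and whose diagonal gives reduced path homology. He deduced that diagonal digraphs of finite diameter have trivial reduced path homology. We prove all of this from the definitions in about a page, without spectral sequences, product digraphs or the prism formula. The main observation is that each line of magnitude homology parallel to the diagonal is a quotient of two explicit chain complexes. On the diagonal, the numerator is the path complex and the denominator is zero.

## 1. The theorem

### Definitions

We use the conventions of [A1], except that digraphs may be infinite. Digraphs are non-empty.

Let $d(x,y)\in\mathbb N\cup\{\infty\}$ be the least number of edges in a directed path from $x$ to $y$. A *digraph map* is a map of vertices that does not increase $d$. For digraph maps $f,g\colon G\to G'$, write $f\rightsquigarrow g$ if $d(f(x),g(x))\le 1$ for all $x$. *Homotopy* is the equivalence relation generated by $\rightsquigarrow$. This is the definition of [GLMY], read one slice at a time.

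A *word* $w=x_0\cdots x_k$ is a sequence of vertices. It has *degree* $k$ and *length*
$$L(w)=d(x_0,x_1)+\dots+d(x_{k-1},x_k).$$
The empty word $1$ has degree and length $-1$. A word is *reduced* if adjacent letters are distinct, and is a *walk* if each $(x_{i-1},x_i)$ is an edge.

Let $R=R(G)$ be the graded free abelian group on the reduced words, in which any other word is read as $0$. With
$$\partial(x_0\cdots x_k)=\sum_{i=0}^k(-1)^i\,x_0\cdots\widehat{x_i}\cdots x_k,$$
this is the usual augmented normalized chain complex. A map of vertices, applied letter by letter, is a chain map.

*Reduced path homology* $\tilde H_*(G)$ is the homology of the *path complex*. This consists of the chains $c\in R$ such that both $c$ and $\partial c$ are combinations of walks.

Let $F^\ell\subseteq R$ be spanned by the reduced words of length at most $\ell$. It is a subcomplex by the triangle inequality. *Magnitude homology* is
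$$\mathrm{MH}^\ell_k(G)=H_k(F^\ell/F^{\ell-1}).$$
The digraph $G$ is *diagonal* if these groups vanish for $\ell\ne k$. We write $(c)^\ell$ for the part of a chain $c$ that has length exactly $\ell$.

**Theorem** (Asao [A1, §§2–3 and Theorems 1.1–1.3]).

**(a)** *The formula $\partial'[c]=[(\partial c)^{\ell-1}]$ defines homomorphisms $\partial'\colon \mathrm{MH}^\ell_k(G)\to \mathrm{MH}^{\ell-1}_{k-1}(G)$, natural in $G$, with $\partial'\partial'=0$. Denote the resulting homology by $\mathcal{MH}^\ell_k(G)$.*

**(b)** *There is a natural isomorphism $\mathcal{MH}^k_k(G)\cong\tilde H_k(G)$ for every $k\in\mathbb Z$.*

**(c)** *Homotopic digraph maps induce the same map on $\mathcal{MH}^\ell_k$ for all $k,\ell\in\mathbb Z$. Hence homotopy equivalences induce isomorphisms.*

**(d)** *If $G$ is diagonal and has finite diameter, then $\tilde H_k(G)=0$ for every $k\in\mathbb Z$.*

## 2. Earlier proofs, and what is new

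**The original proof.** Asao proves (a) by a series of calculations with the length components of $\partial$. For (c), he develops a concatenation product and the prism operator of [GLMY] on the product of $G$ with an interval, and follows them through both stages of homology. For (d), he uses convergence of the spectral sequence of the filtration $F^\ell$, which was first noted in [HW].

**The simplest earlier route.** Later work starts from that spectral sequence. Asao [A2] extended homotopy invariance to all its pages. Di, Ivanov, Mukoseev and Zhang [DIMZ, §1] rederived (b) from a filtered simplicial set. Ivanov [I] proved homotopy invariance for a generalization of the pages, described as images of maps between relative homology groups. Hepworth and Roff [HR1, HR2] studied the target and the pages. Recent papers [LRW, A3] use the same framework.

The shortest complete proof I can assemble from this literature has five steps.

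1. Construct the spectral sequence of a filtered complex, including the isomorphism $H(E^1)\cong E^2$.
2. Identify $(E^1,d^1)$ and its diagonal.
3. Establish the prism identity and a length bound for the prism.
4. Show that a chain homotopy raising filtration by one gives equal maps on $E^2$ [CE, Ch. XV].
5. For (d), apply the convergence theorem and compute the target.

**The present proof.** The theorem is Asao's; the contribution here is the proof. We filter by length minus degree and present $(\mathrm{MH},\partial')$ itself as a quotient of two subcomplexes of $R$. This is Lemma 1, and it replaces step 2. The other steps change as follows.

- Steps 1 and 4 disappear. We never need a formula for $E^2$, because an ordinary chain homotopy passes to a quotient complex.
- The signed cancellation in step 3 disappears. The homotopy is defined by coning off a cycle, so its defining identity holds by construction.
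- Step 5 becomes the choice of a minimal filling of a cycle.

Section 3 contains the whole proof and invokes no outside result.

**Credit for the ingredients.** The largest subcomplex inside a graded subgroup and the smallest subcomplex containing it are the infimum and supremum complexes of Bressan, Li, Ren and Wu [BLRW]. Shifting a filtration by the degree is Deligne's décalage [D, §1.3], and a specialist will recognize Lemma 1 as the usual formula for $E^1$ regraded in this way. Its diagonal case is [A1, Lemma 6.8]. Building a homotopy by successive cones is the classical method of acyclic carriers and models [EM]. I have not seen these ideas combined to prove Asao's theorem.

## 3. The proof

We use three immediate facts.

**(F1)** A reduced word of degree $k$ has length at least $k$, with equality exactly when it is a walk.

**(F2)** Deleting a letter from a word, or applying a digraph map to it, does not increase its length.

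**(F3)** For a vertex $v$ and a chain $c$, let $vc$ be obtained by prefixing $v$ to each word. Then $\partial(vc)=c-v\,\partial c$. In particular, *every cycle $z$ is the boundary of $vz$*.

### The quotient formula

The *excess* of a word is its length minus its degree. For $j\in\mathbb Z$, let $A^j\subseteq R$ be spanned by the reduced words of excess at most $j$, so that $A^j_k=F^{k+j}_k$. Put
$$\Omega^j=\{c\in A^j:\partial c\in A^j\},\qquad S^j=A^j+\partial A^j .$$
Both are subcomplexes of $R$, since $\partial^2=0$. By (F2) we have $\partial A^{j-1}\subseteq A^j$, and therefore $S^{j-1}\subseteq\Omega^j$.

**Lemma 1.** *For all $j,k\in\mathbb Z$,*
$$\mathrm{MH}^{k+j}_k(G)=\big(\Omega^j/S^{j-1}\big)_k,$$
*and $\partial'$ is the differential of the quotient complex $\Omega^j/S^{j-1}$.*

*Proof.* Let $\ell=k+j$. In degrees $k+1$, $k$, $k-1$, the complex $F^\ell/F^{\ell-1}$ reads
$$A^{j-1}_{k+1}/A^{j-2}_{k+1}\longrightarrow A^j_k/A^{j-1}_k\longrightarrow A^{j+1}_{k-1}/A^j_{k-1}.$$
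The second map has kernel $\Omega^j_k/A^{j-1}_k$, and the first has image $S^{j-1}_k/A^{j-1}_k$. This gives the formula. For $c\in\Omega^j_k$, the chains $\partial c$ and $(\partial c)^{\ell-1}$ differ by an element of $A^{j-1}_{k-1}$, so they agree modulo $S^{j-1}$. ∎

**Proof of (a).** By Lemma 1, $\partial'$ is the differential of a chain complex, so it is well defined and squares to zero. A digraph map commutes with $\partial$ and preserves every $A^j$. It therefore induces a chain map on $\Omega^j/S^{j-1}$, which is the usual map $[c]\mapsto[fc]$ on magnitude homology. ∎

**Proof of (b).** By (F1), $\Omega^0$ is the path complex and $S^{-1}=0$. Take $j=0$ in Lemma 1. ∎

### Homotopy invariance

**Lemma 2.** *If $f\rightsquigarrow g$, there is a linear map $h\colon R(G)\to R(G')$ of degree one that raises length by at most one and satisfies $\partial h+h\partial=g-f$.*

*Proof.* Put $h(1)=0$ and induct on the degree. Let $w$ be a reduced word with first letter $x$. The chain $z=gw-fw-h\partial w$ is a cycle, because by induction
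$$\partial z=(g-f-\partial h)\partial w=h\partial\partial w=0.$$
Define $hw=f(x)z$. Then $\partial hw=z$ by (F3), which is the required identity.

For the length bound, note that $f(x)f(w)=0$ and that $f(x)g(w)$ has length at most $1+L(w)$. Every other term of $hw$ is a multiple of some $f(x)u$, where $u$ is a word of $hw'$ and $w'$ is a non-empty word of $\partial w$. If $w'$ begins with $y$, then $u$ begins with $f(y)$. By induction and (F2),
$$L(f(x)u)\le d(x,y)+L(w')+1=L(xw')+1\le L(xw)+1=L(w)+1.\qquad∎$$

**Proof of (c).** We may assume $f\rightsquigarrow g$. The map $h$ of Lemma 2 does not raise excess, so $f$, $g$ and $h$ all preserve every $A^j$.

If $c\in\Omega^j$, then both $hc$ and $\partial hc=gc-fc-h\partial c$ lie in $A^j$. Hence $hc\in\Omega^j$.

If $a,b\in A^{j-1}$, then $h(a+\partial b)=(ha+gb-fb)-\partial hb$ lies in $S^{j-1}$.

Thus $h$ induces a chain homotopy between $f$ and $g$ on $\Omega^j/S^{j-1}$, and Lemma 1 finishes the proof. ∎

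### Diagonal digraphs

We prove a more precise statement than (d).

**Proposition 3.** *Suppose that every vertex can be reached from the vertex $v$, and let $\rho=\sup_x d(v,x)\le\infty$. If $\tilde H_k(G)\neq0$, then $\mathcal{MH}^{k+1+j}_{k+1}(G)\ne0$ for some integer $j$ with $1\le j<\rho$.*

*Proof.* Let $z\in\Omega^0_k$ represent a non-zero class. Then $k\ge0$, since $\partial v=1$. By (F3) we have $z=\partial(vz)$, and each word of $vz$ has finite excess less than $\rho$. So there is a least $j\ge 0$ such that $z=\partial c$ for some $c\in A^j_{k+1}$, and $j<\rho$.

This $c$ lies in $\Omega^j$. Hence $j\ge1$, because $z$ is not a boundary in $\Omega^0$. Now $\partial c=z\in A^{j-1}$, so $c$ is a cycle of $\Omega^j/S^{j-1}$.

If it were a boundary there, we could write $c=a+\partial b$ with $a\in A^{j-1}$ and $b\in R$. Then $z=\partial a$, contrary to the choice of $j$. By Lemma 1, $c$ therefore gives a non-zero element of $\mathcal{MH}^{k+1+j}_{k+1}(G)$. ∎

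**Proof of (d).** If $G$ has finite diameter, any vertex can serve as $v$. If $G$ is diagonal, then $\mathcal{MH}$ vanishes off the diagonal. Apply Proposition 3. ∎

This completes the proof of the theorem.

## 4. The other principal results of Asao's paper

For completeness we also prove the remaining results announced in the introduction of [A1]. Section 3 does not depend on anything here.

### Graphs of girth at least five

Regard an undirected graph as a digraph by orienting each edge both ways. The next proposition contains [A1, Theorems 1.4 and 1.5], which were deduced there from a magnitude homology computation in [AHK]. The reduction to alternating walks, and the vanishing statement, already appear in Barcelo, Greene, Jarrah and Welker [BGJW].

**Proposition 4.** *Let $\Gamma$ be a graph with no cycles of length 3 or 4. Then $\tilde H_k(\Gamma)=0$ for $k\ge2$, and $\tilde H_1(\Gamma)$ is the ordinary first homology of $\Gamma$. In particular, $\tilde H_1(\Gamma)\neq0$ if $\Gamma$ contains a cycle.*

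*Proof.* For an edge $e$, let $R(e)$ be the subcomplex spanned by the reduced words in its two endpoints. It lies in $\Omega^0$, and it is acyclic by (F3).

Suppose that a walk $p\,xyz\,q$ occurs in a chain $c\in\Omega^0$, where $p,q$ are words and $x,y,z$ are vertices with $x\ne z$. There are no triangles, so the reduced word $p\,xz\,q$ is not a walk. To make it a walk by inserting one letter, one must insert a common neighbour between the displayed $x$ and $z$. There are no 4-cycles, so this neighbour is $y$. Hence $p\,xz\,q$ does not cancel in $\partial c$, contradicting $\partial c\in A^0$.

So every walk in $c$ alternates between two vertices, and
$$\Omega^0_k=\bigoplus_e R_k(e)\qquad(k\ge1).$$
This gives the vanishing for $k\ge2$. Finally, $\partial(xyx)=xy+yx$. Thus $\Omega^0_1/\partial\Omega^0_2$ is the usual group of oriented 1-chains of $\Gamma$, with the usual boundary $\partial(xy)=y-x$. ∎

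### Non-triviality off the diagonal

The pentagon $C_5$ has $\rho=2$, and $\tilde H_1(C_5)\ne0$ by Proposition 4. Proposition 3 gives
$$\mathcal{MH}^3_2(C_5)\ne0.$$
The conclusion in [A1, §8.3] is that at least one of $\mathcal{MH}^3_2(C_5)$ and $\mathcal{MH}^4_2(C_5)$ is non-zero.

### The spectral sequence

**Proposition 5** ([A1, Proposition 7.8]). *The filtration $F^\ell$ gives a spectral sequence with $E^{\ell,0}_k=F^\ell_k/F^{\ell-1}_k$, $E^{\ell,1}_k=\mathrm{MH}^\ell_k(G)$ and $E^{\ell,2}_k\cong\mathcal{MH}^\ell_k(G)$.*

*Proof.* We recall the standard construction [CE, Ch. XV] with its verification. For $r\ge0$, put
$$Z^{\ell,r}=F^\ell\cap\partial^{-1}F^{\ell-r},\qquad N^{\ell,r}=F^{\ell-1}+\partial F^{\ell+r-1}.$$
Let $E^{\ell,r}$ be the image of $Z^{\ell,r}$ in $R/N^{\ell,r}$. Since $\partial Z^{\ell,r}\subseteq Z^{\ell-r,r}$ and $\partial N^{\ell,r}\subseteq N^{\ell-r,r}$, the map $\partial$ induces a differential $E^{\ell,r}\to E^{\ell-r,r}$.

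The class of $c\in Z^{\ell,r}$ is a cycle exactly when $\partial(c-b)\in F^{\ell-r-1}$ for some $b\in F^{\ell-1}$. Such a $b$ lies in $N^{\ell,r}$, so the cycles form the image of $Z^{\ell,r+1}$.

The class of $c\in Z^{\ell,r+1}$ is a boundary exactly when $c\in N^{\ell,r}+\partial Z^{\ell+r,r}$. This implies $c\in N^{\ell,r+1}$. Conversely, suppose $c=a+\partial b$ with $a\in F^{\ell-1}$ and $b\in F^{\ell+r}$. Then $\partial b\in F^\ell$, so $b\in Z^{\ell+r,r}$ and the class of $c$ is a boundary.

Hence the homology of page $r$ is page $r+1$. Page $0$ is $F^\ell/F^{\ell-1}$. On page $1$ we have $Z^{k+j,1}_k=\Omega^j_k$ and $N^{k+j,1}_k=S^{j-1}_k$. By Lemma 1 this page is $(\mathrm{MH},\partial')$, so page $2$ is $\mathcal{MH}$. ∎

**Remark.** The proof of (c) also gives, for digraphs, Asao's later theorem [A2]: if $d(f(x),g(x))\le r$ for all $x$, then $f$ and $g$ agree on page $r+1$. Redefine the excess as $L(w)-r\deg w$. Then $\Omega^j_k=Z^{rk+j,r}_k$ and $S^{j-1}_k=N^{rk+j,r}_k$. The induction in Lemma 2 shows that $h$ raises length by at most $r$, so it does not raise this excess. As in the proof of (c), $h$ preserves $\Omega^j$ and $S^{j-1}$, and so induces a chain homotopy on page $r$.
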